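# Suppression of the primordial spectrum at all scales in an interacting multiverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions between universes can add a term $a^{-p}$ to the Friedmann equation. The resulting pre-inflationary stage has been proposed as a cause of the low power of the CMB at large angles, but the suppression is often accompanied by a peak. We determine which power-law couplings avoid it. For gravitational waves and light scalar fluctuations that start in the positive-frequency state of the pre-inflationary stage, we prove that the spectrum exceeds its de Sitter value at no wave number if and only if $3\le p\le4$. We give the spectrum in closed form at both ends of this interval. The $a^{-6}$ term suppresses the lowest modes more strongly, but produces an excess of power in infinitely many bands, whose asymptotic amplitude we compute.

## I. Introduction

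A multiverse can be tested only through the traces that it leaves in our own universe. The third quantization formalism provides one mechanism. A coupling $\lambda(a)$ between the wave functions of different universes changes the Friedmann equation of each of them and can generate a decelerated stage before inflation [1, 2]. Robles-Pérez [1] argued that this stage should suppress the lowest modes of the CMB. He expected the term $a^{-6}$, produced by $\lambda\propto a^{-1}$, to give a stronger suppression and a better fit than terms resembling radiation or matter.

The proposal has since been examined numerically, one coupling at a time. For the $a^{-6}$ term, Morais et al. [3] found that a useful suppression comes with a bump too large for the data. Bouhmadi-López et al. [4] obtained better agreement with $\lambda=\text{const}$ and $\lambda\propto\sqrt a$. Outside the multiverse setting, Cicoli et al. [5] treated all constant equations of state with an instantaneous transition to inflation. They found a peak for matter, radiation and kinetic domination alike.

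For a smooth transition, the radiation case has been studied numerically [6, 7]. The mode equation is also known to be solvable in elliptic functions when a cosmological constant is combined with radiation or dust [8–10]. To our knowledge, no result says for which couplings the power is reduced at every wavelength.

We answer this question for the whole power-law family, without approximating the transition. The couplings that never enhance the spectrum are precisely $\lambda\propto a^{\alpha}$ with $0\le\alpha\le1/2$, among those that produce a decelerated stage. Section II describes the model and the state of the fluctuations. Section III states and proves the result and draws its consequences for the CMB. Section IV contains the conclusions.

## II. Interacting multiverse

### A. Quantum multiverse

We take flat spatial sections and a constant inflaton potential with Hubble rate $H_\Lambda$. The wave function of one universe obeys

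$$
\partial_a^2\phi+\frac1a\partial_a\phi+\omega^2\phi=0,\qquad \omega^2=\sigma^2H_\Lambda^2a^4,
$$

where $\sigma$ is a constant proportional to the squared Planck mass. An expanding semiclassical branch has $H^2=\omega^2/(\sigma^2a^4)$.

### B. Interacting scheme

Following Refs. [1, 2], we place $\mathcal N$ universes on a ring and add $\frac18a\lambda^2\sum_I(\phi_{I+1}-\phi_I)^2$ to their Hamiltonian. A discrete Fourier transform decouples them and shifts $\omega^2$ by $\lambda^2\sin^2(\pi K/\mathcal N)$ in the normal mode $K$. For $K\neq0$ and $\lambda\propto a^{2-p/2}$ this gives

$$
H^2=H_\Lambda^2\left[1+(a_c/a)^p\right].\tag{1}
$$

The strength of the coupling, $K$ and $\mathcal N$ enter only through $a_c$. The new term acts as a fluid with $w=p/3-1$. We assume $p>2$, which is the condition for an early decelerated stage.

### C. Modified properties

In conformal time $\eta$, each polarization of the gravitational waves satisfies

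$$
\partial_\eta^2h+2\frac{\partial_\eta a}{a}\,\partial_\eta h+k^2h=0 .\tag{2}
$$

So does the inflaton fluctuation when its mass and its mixing with the metric are neglected, as in Refs. [7, 10]. We use the variables

$$
\nu=\frac2{p-2},\quad x=\frac a{a_c},\quad \kappa=\frac{k}{a_cH_\Lambda},\quad z=\nu\kappa x^{1/\nu},\quad b=\Big(\frac z\nu\Big)^{\nu},
$$

$$
\delta=\kappa^{-2\nu-2},\qquad \gamma=x^p=\delta\Big(\frac z\nu\Big)^{2\nu+2},\qquad s=\sqrt{1+\gamma}.
$$

A prime denotes $k^{-1}\partial_\eta=s\,\partial_z$, and $\theta=z\partial_z$. With $v=bh$, $u=bh'$ and $\Pi=bu$, Eq. (2) becomes

$$
v'=\frac{s\nu}zv+u,\qquad u'=-\frac{s\nu}zu-v,\qquad \Pi'=-bv.\tag{3}
$$

In the pure pre-inflationary stage, $s=1$, the positive-frequency solution is

$$
v_0=\sqrt{\frac{\pi z}2}\,H^{(2)}_{\nu-1/2}(z),\qquad u_0=-\sqrt{\frac{\pi z}2}\,H^{(2)}_{\nu+1/2}(z),\tag{4}
$$

with $v_0\bar u_0-\bar v_0u_0=2i$. We define the state by imposing these values at $z=z_i$ and letting $z_i\to0$. This is the Hankel-function prescription used in Refs. [3–5], and we show below that the limit exists.

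The normalized mode is $v/(a\sqrt{2k})$. The ratio of the final spectrum to that of de Sitter space is therefore

$$
\mathcal T(k)=\delta^{-1}\lim_{z\to\infty}|v/b|^2.\tag{5}
$$

## III. Observational imprints

**Theorem.** *Let $p>2$.*

*(i) $\mathcal T(k)\le1$ for all $k>0$ if and only if $3\le p\le4$. For $3<p<4$ the inequality is strict.*

*(ii) For $p=4$ and $p=3$, respectively,*

$$
\mathcal T=1-\frac{\sin^2\Theta}{1+\kappa^4},\qquad \Theta=\int_0^\infty\frac{\kappa\sqrt{1+\kappa^4}\;dx}{(\kappa^2+x^2)\sqrt{1+x^4}},\tag{6}
$$

$$
\mathcal T=1-\frac{27\sin^2\Theta}{27+64\kappa^6},\qquad \Theta=\int_0^\infty\frac{2\kappa^2\sqrt{27+64\kappa^6}\;x^{3/2}\,dx}{(9+12\kappa^2x+16\kappa^4x^2)\sqrt{1+x^3}}.\tag{7}
$$

*(iii) As $\kappa\to0$, $\mathcal T\sim\pi^{-1}\kappa^3\ln^2\kappa$ for $p=6$, and for $2<p<6$*

$$
\mathcal T\sim\left[\frac{(2/\nu)^\nu}{\pi p}\,\Gamma\Big(\nu+\frac12\Big)\Gamma\Big(\frac3p\Big)\Gamma\Big(\frac12-\frac3p\Big)\right]^2\kappa^{4(p-3)/(p-2)}.\tag{8}
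$$

*(iv) For $p>4$, the upper and lower limits of $\kappa^{2p/(p-2)}(\mathcal T-1)$ as $\kappa\to\infty$ are $\pm\mathcal A$, where*

$$
\mathcal A=\frac{\Gamma(2\nu+\frac32)\,\Gamma(\nu+2)}{4\nu^{2\nu+1}\,\Gamma(\nu+\frac52)}.\tag{9}
$$

Part (iii) gives $\mathcal T\to\infty$ at small $k$ when $p<3$, and part (iv) gives $\mathcal T>1$ in infinitely many bands when $p>4$. These two facts are the "only if" of part (i). The "if" follows from part (ii) and Sec. III C.

The proof follows a quadratic form along the evolution, in the spirit of Sonin's method for the amplitudes of oscillating functions.

### A. An exact identity

From now on, except in Sec. III D, $(v,u)$ is the real solution of (3) with $h\to0$ and $\Pi\to\delta^{-1/2}$ at late times. In terms of $\xi=k(\eta_\infty-\eta)\propto z^{-\nu}$, it has $u\sim\xi$ and $v=O(\xi^2)$.

Its Wronskian with the vacuum mode is constant. Evaluating the Wronskian at both ends gives

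$$
\mathcal T=\lim_{z\to0}|W|^2,\qquad W=v_0u-u_0v,\qquad |W|^2=Av^2+2Bvu+Cu^2,
$$

where $A=|u_0|^2$, $C=|v_0|^2$ and $B=-\operatorname{Re}(v_0\bar u_0)$. These functions satisfy

$$
A_z=2B-\frac{2\nu}zA,\quad C_z=\frac{2\nu}zC-2B,\quad B_z=C-A,\quad AC-B^2=1.\tag{10}
$$

Conversely, $v=\operatorname{Im}(W\bar v_0)$ and $u=\operatorname{Im}(W\bar u_0)$. From (3), $W_z=(1-1/s)(v_0v+u_0u)$, so that $|W_z|\le\frac12\gamma(A+C)|W|$. Since $A+C=O(z^{-2\nu})$ at small $z$,

$$
W(z)=W(0)\left[1+O(\delta z^3)\right]\tag{11}
$$

uniformly for bounded $z$ and $\delta$. In particular, $\mathcal T$ and $\Pi(0)$ exist.

Now define

$$
S=\frac{zB}\nu,\qquad G=S+\frac{\theta S}\nu,\qquad Q=Av^2+2sBvu+Cu^2+\delta G\Pi^2 .
$$

By (3) and (10), the derivative of the first three terms of $Q$ is

$$
2vu\left[s(sB)_z-B_z\right]=2\delta b^2Gvu=-\delta G\,(\Pi^2)'.
$$

Hence

$$
Q'=\delta\,G'\,\Pi^2.\tag{12}
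$$

To control $G$, let $\tau_1$ and $\tau_2$ be independent gamma variables with shapes $\nu+1$ and $1/2$ and unit scale. Put $y=\tau_1\tau_2/z^2$ and $\vartheta=y\partial_y$, and write $\langle\cdot\rangle$ for the average. Differentiation under the integral and integration by parts give

$$
\theta\langle F\rangle=-2\langle\vartheta F\rangle,\qquad z^2\langle yF\rangle=\big\langle(\vartheta+\nu+1)(\vartheta+\tfrac12)F\big\rangle.\tag{13}
$$

Eliminating $B$ and $C$ from (10) yields

$$
\left[(\theta+2\nu)(\theta-1)(\theta-2\nu-2)+4z^2\theta\right]A=0 .
$$

The other solutions of this equation, $\operatorname{Re}u_0^2$ and $\operatorname{Im}u_0^2$, oscillate at infinity. By (13), $\langle(1+y)^\nu\rangle$ is a solution that tends to 1, so it equals $A$. This is a form of Nicholson's integral [11].

With $\beta=2-\nu$ and $\epsilon=(\nu-1)(2-\nu)$, it follows that

$$
S=\big\langle(1+y)^{\nu-1}\big\rangle,\qquad G=\Big\langle(1+y)^{\nu-2}\Big(1+\frac{\beta y}\nu\Big)\Big\rangle,\tag{14}
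$$

$$
\theta G=\frac{2\epsilon}\nu\big\langle y(1-y)(1+y)^{\nu-3}\big\rangle.\tag{15}
$$

At late times $A$, $C$ and $G$ tend to 1 and $sB=O(1/\xi)$. At early times $(s-1)Bvu=O(\gamma AC)=O(z^2C)$, which vanishes for $\nu<2$. The boundary values are thus

$$
Q(\infty)=1,\qquad \lim_{z\to0}\left(Q-\delta G\Pi^2\right)=\mathcal T\quad(\nu<2).\tag{16}
$$

### B. Radiation-like and dust-like couplings

For $p=4$ and $p=3$ we have $\nu=1$ and $\nu=2$. In both cases $G\equiv1$, so $Q\equiv1$. In terms of $\psi=u/\sqrt A$,

$$
Q=(A\psi')^2+(1+\delta D)\psi^2,\qquad D=b^2(AG-S^2).\tag{17}
$$

For $\nu=1$, $A=1+z^{-2}$ and $D=1$. For $\nu=2$, $A=1+3z^{-2}+9z^{-4}$ and $D=27/64$. Thus $\psi$ is a harmonic oscillator that vanishes at $z=\infty$, and

$$
\psi(0)^2=\frac{\sin^2\Theta}{1+\delta D},\qquad \Theta=\sqrt{1+\delta D}\int_0^\infty\frac{dz}{sA}.
$$

For $\nu=1$, Eq. (16) gives $1=\mathcal T+\delta\psi(0)^2$.

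For $\nu=2$ there is an additional boundary term. At small $z$ we have $B\simeq3/z^3$, $u\simeq4\Pi(0)/z^2$ and $v\simeq-zu/3$, so $2(s-1)Bvu\to-\delta\Pi(0)^2/4$. Since $\Pi(0)^2=\frac9{16}\psi(0)^2$, we obtain $1=\mathcal T+\frac{27}{64}\delta\psi(0)^2$.

In both cases $\mathcal T=1-\delta D\,\psi(0)^2$. Writing the integrals in terms of $x$, and substituting $x\to1/x$ for $p=4$, proves part (ii).

### C. Intermediate couplings

Let $3<p<4$, so that $1<\nu<2$, $0<\beta<1$ and $\epsilon>0$. Now $G$ diverges as $z\to0$ and is not monotonic, so (12) alone gives no bound. We correct $Q$ to make it increase.

Let $n$, $f$ and $\mu$ be functions with $n'+2\mu n=b^2f$. Set $g=G-f$ and

$$
\tilde Q=Q-\delta\left(2nvu+f\Pi^2\right).
$$

Equations (3) and (12) give

$$
\frac{\tilde Q'}\delta=2n(v+\mu u)^2+\left[g'-\frac{2n(1+\mu^2)}{b^2}\right]\Pi^2.\tag{18}
$$

**Choice of the correction.** Put $t=y/(1+y)$ and

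$$
\rho=\frac13+\frac{(1-t)(\beta+t)}{12},\qquad q=(1+y)^{\nu-1}t^2\rho,
$$

$$
m=\int_0^yq\,\frac{dy}y,\qquad j=\frac14(1+y)^{\nu-1}t^2(1-t).
$$

Then define

$$
N=\frac\epsilon\nu\langle m\rangle,\qquad J=\frac\epsilon\nu\langle j\rangle,\qquad \mu=\frac J{zN},\qquad f=(\theta+2\nu+1)N+2J.
$$

Both $N$ and $J$ are positive and are $O(z^{-4})$ at large $z$. At small $z$, $N$ is asymptotic to a positive multiple of $z^{2-2\nu}$ and $J$ is bounded, so $\mu$ is integrable there. We take the solution $n$ with $n(0)=0$.

We need a lower bound on $m$. Write $m=(1+y)^{\nu-1}t^2r$, and note that

$$
\vartheta\left[(1+y)^{\nu-1}t^2P(t)\right]=(1+y)^{\nu-1}t^2\,\mathcal DP,\qquad \mathcal DP=[2-(1+\beta)t]P+t(1-t)P_t .
$$

For $r_-=[4+\beta+(2+\beta)t]/24$ one finds

$$
24(\rho-\mathcal Dr_-)=\beta^2t+(2+4\beta+\beta^2)t^2\ge0 .
$$

Integration from $y=0$ gives $r\ge r_-$. Also $5r_-\ge2\rho$, so $(3\nu+2)m\ge2q$. By (13),

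$$
(\theta+3\nu+2)N\ge0.\tag{19}
$$

**Bounds on $n$.** Let $n_0=zb^2N$ and $\mathcal L=s\partial_z+2\mu$. By construction, $\mathcal Ln=\partial_zn_0+2\mu n_0$. Therefore

$$
\mathcal L\Big(n-\frac{n_0}s\Big)=\frac{s_z}sn_0+2\mu\Big(1-\frac1s\Big)n_0\ge0,
$$

$$
\mathcal L(sn_0-n)=\gamma b^2(\theta+3\nu+2)N+2\mu(s-1)n_0\ge0,
$$

where the second line uses (19). Both differences vanish at $z=0$, so

$$
0<n_0/s\le n\le sn_0.\tag{20}
$$

The first term of (18) is then nonnegative. The bracket in (18) is positive provided that

$$
\theta g>2z^2N+\frac{2J^2}N.\tag{21}
$$

This condition does not involve $k$.

**Proof of (21).** The Cauchy–Schwarz inequality gives $J^2/N\le(\epsilon/\nu)\langle j^2/m\rangle$. By (13) and (15), the left side of (21) minus the right side is at least $(2\epsilon/\nu)\langle\mathcal K\rangle$, where

$$
\mathcal K=y(1-y)(1+y)^{\nu-3}+(2\nu+1-2\vartheta)q+2\vartheta j-\frac{(\vartheta+\nu-\frac12)q-\frac\nu2m}y-\frac{j^2}m .
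$$

In terms of $t$,

$$
\begin{aligned}
\frac{\mathcal K}{t(1+y)^{\nu-1}}={}&1-2t+t\Big[(5-2\beta)\rho-2\mathcal D\rho+\tfrac12\mathcal D(1-t)\Big]\\
&-(1-t)\Big[\mathcal D\rho+(\tfrac32-\beta)\rho-(1-\tfrac\beta2)r\Big]-\frac{t(1-t)^2}{16r},
\end{aligned}
$$

with

$$
12\,\mathcal D\rho=8+2\beta-(1+8\beta+\beta^2)t-(6-\beta-\beta^2)t^2+(3+\beta)t^3 .
$$

The right side increases with $r$, so we may replace $r$ by $r_-$. It then equals $(1-t)/48$ times

$$
3\beta^2+(18+14\beta-9\beta^2)t-(22+24\beta-4\beta^2)t^2+(12+4\beta)t^3-\frac{3t(1-t)}{r_-}.
$$

On $[0,1]$ we have $1/r_-\le12/(2+t)\le6-2t$. The last expression is therefore at least

$$
(1-\beta)^2(2t^2+6t^3)+2\beta(1-\beta)\,t\,(7-10t+8t^2)+\beta^2(1-t)(3+8t-10t^2).
$$

Each term is positive for $0<t<1$. The first quadratic factor has negative discriminant, and the second is concave with end values 3 and 1. This proves (21), so $\tilde Q'\ge0$, with strict inequality wherever $\Pi\ne0$.

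**Boundary values.** At late times $f\to0$, and (20) gives $nvu=O(z^{-2})$. Thus $\tilde Q(\infty)=1$.

At early times $nvu=O(z^{4-2\nu})\to0$. It remains to find the limit of $g$, which is the average of

$$
(1+y)^{\nu-2}\Big(1+\frac{\beta y}\nu\Big)-\frac\epsilon\nu\big[(2\nu+1)m-2q+2j\big].\tag{22}
$$

As $y\to\infty$ we have $j\to0$, $q=\frac13(1+y)^{\nu-1}+o(1)$ and

$$
m=\frac{(1+y)^{\nu-1}}{3(\nu-1)}-c+o(1),
$$

where

$$
c=\frac1{3\epsilon}-\frac1{12}\int_0^1t(\beta+t)(1-t)^{\beta-1}dt\ \ge\ \frac1{3\beta}-\frac1{6\beta}>0 .
$$

The growing terms in (22) cancel. Dominated convergence gives $g(0)=(2\nu+1)\epsilon c/\nu>0$. With (16) we conclude that

$$
\mathcal T\le\mathcal T+\delta\,g(0)\,\Pi(0)^2=\tilde Q(0)<\tilde Q(\infty)=1
$$

for every $k>0$.

### D. The lowest modes

Here we follow the vacuum mode itself, for $2<p\le6$. Writing $h=v/b=\kappa^{1-2\nu}\chi$, we have

$$
\chi_x=\frac{x^{p/2-4}}s\,\Pi,\qquad \Pi_x=-\kappa^2\frac{x^{p/2}}s\,\chi,\qquad \mathcal T=\kappa^{4-2\nu}|\chi(\infty)|^2.
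$$

Let $(\chi_0,\Pi_0)$ correspond to (4). As $\kappa\to0$, uniformly on $0<x\le1$,

$$
\Pi_0\to\Pi_*,\qquad |\Pi_*|=\frac{(2/\nu)^\nu\,\Gamma(\nu+\frac12)}{\sqrt\pi}.
$$

In the same limit, $\chi_0\sim\Pi_*x^{p/2-3}/(p/2-3)$ for $p<6$, and $\chi_0=\Pi_*[\ln x+\frac12\ln\kappa+O(1)]$ for $p=6$.

The differences $X=\chi-\chi_0$ and $Z=\Pi-\Pi_0$ vanish initially and obey

$$
X_x=x^{p/2-4}\left[(s^{-1}-1)\Pi_0+\frac Zs\right],\qquad Z_x=-\kappa^2x^{p/2}\left[(s^{-1}-1)\chi_0+\frac Xs\right].
$$

Because $|s^{-1}-1|\le x^p/2$, iteration converges on $(0,1]$ uniformly in the initial time. It gives $X=O(x^{3p/2-3})$ and $Z=O(\kappa^2x^{2p-2})$, up to logarithms for $p=6$.

On $[1,\infty)$ the original system can also be iterated in powers of $\kappa^2$, since $x^{p/2}/s\le1$ and $x^{p/2-4}/s\le x^{-4}$. The result is

$$
\chi(\infty)=\chi_0(1)+\Pi_*\left[\int_0^1x^{p/2-4}(s^{-1}-1)\,dx+\int_1^\infty\frac{x^{p/2-4}}s\,dx\right]+o(1).
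$$

For $p=6$ the logarithm in $\chi_0(1)$ dominates. For $p<6$, the limit of $\chi(\infty)/\Pi_*$ is the analytic continuation of the beta integral $\int_0^\infty x^{\zeta-1}(1+x^p)^{-1/2}dx$ to $\zeta=p/2-3$. Its value is $\Gamma(3/p)\Gamma(1/2-3/p)/(p\sqrt\pi)$, which is finite and nonzero. This proves part (iii).

### E. Stiffer couplings

Let $p>4$, so that $\nu<1$. By (14) and (15), $G(0)=0$, $G_z$ is integrable at zero, and $G_z=O(z^{-3})$ at infinity. Equations (12) and (16) give

$$
1-\mathcal T=\delta\int_0^\infty G_z\,b^2u^2\,dz.\tag{23}
$$

We take the limit $\delta\to0$. From (3), $u''+[1-\nu(\nu+1)/z^2]u=0$, and hence

$$
|\ln(u^2+u'^2)|\le\frac{\nu(\nu+1)}z .
$$

Thus $u$ is bounded for $z\ge1$, and by (11) $bu$ is bounded for $z\le1$, both uniformly for $\delta\le1$. It follows that $|W(0)|^2=\mathcal T\to1$. By dominated convergence, we may replace $u$ in the integral by $\operatorname{Im}[W(0)\bar u_0]$, with an error $o(1)$.

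The non-oscillating part of $u^2$ does not contribute. Indeed, (10) gives $b^2AG_z=D_z$, with $D$ as in (17), and $D$ vanishes at both ends when $\nu<1$. Therefore

$$
\frac{\mathcal T-1}\delta=\frac12\operatorname{Re}\left[\overline{W(0)}^{\,2}I\right]+o(1),\qquad I=\int_0^\infty G_z\,b^2u_0^2\,dz.\tag{24}
$$

To evaluate $I$, continue all functions analytically and rotate the contour to $\arg z=-\pi/4$. There $u_0$ decays exponentially, and the estimates on $G$ still hold because $\operatorname{Re}y\ge0$. Two integrations by parts, followed by the Wronskian of (4), give

$$
I=\int\Big(\frac z\nu\Big)^{2\nu+2}\left[(C-A)v_0u_0+B(v_0^2-u_0^2)\right]dz=-i\int\Big(\frac z\nu\Big)^{2\nu+2}(v_0^2+u_0^2)\,dz .
$$

Rotating further to $z=-i\tau$, we find

$$
|I|=\frac2{\pi\nu^{2\nu+2}}\int_0^\infty\tau^{2\nu+3}\left[K_{\nu+1/2}^2(\tau)-K_{\nu-1/2}^2(\tau)\right]d\tau=2\mathcal A .
$$

The last step uses the standard integral [12]

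$$
\int_0^\infty\tau^{2\zeta-1}K_\alpha^2\,d\tau=\frac{\sqrt\pi}4\,\frac{\Gamma(\zeta+\alpha)\Gamma(\zeta-\alpha)\Gamma(\zeta)}{\Gamma(\zeta+\frac12)},\qquad \zeta>|\alpha| .
$$

Finally, $\int_1^\infty dz/s\to\infty$ as $\delta\to0$, so the number of zeros of $u$ in $z>1$ grows without bound. The phase of $(u,u')$ at $z=1$ is continuous in $\delta$, so it takes every value modulo $\pi$ at arbitrarily small $\delta$. By (11), the same holds for $\arg W(0)$, up to $o(1)$. Since $\delta=\kappa^{-2p/(p-2)}$, Eq. (24) proves part (iv) and completes the proof of the theorem. ∎

### F. Consequences for the CMB

The couplings considered in Refs. [1, 3, 4] compare as follows.

| Coupling | Term in $H^2$ | $\mathcal T$ as $\kappa\to0$ | Excess of power |
|---|---|---|---|
| $\lambda\propto\sqrt a$ | $a^{-3}$ | $1/4$ | none |
| $\lambda=\text{const}$ | $a^{-4}$ | $\Gamma(3/4)^4\kappa^2/\pi$ | none |
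| $\lambda\propto a^{-1}$ | $a^{-6}$ | $\kappa^3\ln^2\kappa/\pi$ | infinitely many bands, envelope $\frac{9\pi}{32}\kappa^{-3}$ |

The third column confirms the ordering of the lowest modes expected in Ref. [1]. The exponents agree with those of an instantaneous transition [5], while the coefficients belong to the smooth background (1).

The fourth column shows that the stronger suppression of the $a^{-6}$ term necessarily comes with an enhancement elsewhere. It also shows that the peaks found in Ref. [5] for matter and radiation disappear when the transition is governed by (1).

Each temperature or polarization auto-spectrum sourced by these modes is an integral of $\mathcal T$ against a nonnegative weight. For $3\le p\le4$, at fixed $H_\Lambda$ and fixed later evolution, every such multipole is therefore lowered, including all the primordial $B$-mode multipoles. This holds for any strength of the coupling and any normal mode $K\neq0$. The reduction is appreciable only if inflation is short enough for $a_cH_\Lambda$ to correspond to observable scales. For $p>4$, an excess in $\mathcal T$ need not survive the projection onto every multipole.

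Two limits on the scope should be noted.

* **The perturbation variable.** References [3, 4] evolve a Mukhanov–Sasaki variable on a tilted background, which does not obey (2). The theorem is exact for tensor modes on (1), and applies to the inflaton only in the approximation stated in Sec. II C. The contrast that it establishes between the couplings parallels the one found numerically in those papers.
* **The initial state.** The result concerns the state (4). For radiation, this state has finite adiabatic order, and Ref. [7] prefers higher-order adiabatic states for that reason. The state chosen in Ref. [10] gives $\mathcal T=\kappa^2/\sqrt{1+\kappa^4}$ in place of (6), which also has no peak. We make no claim about general states.

## IV. Conclusions

We have classified the power-law couplings of the interacting multiverse by their effect on the primordial spectrum. Those between $\lambda=\text{const}$ and $\lambda\propto\sqrt a$ never raise the power, and in the interior of this range they lower it at every wave number. Every other power law that produces a decelerated stage enhances some modes. The enhancement occurs at the largest scales when $p<3$, and in an infinite sequence of bands when $p>4$.

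The two couplings favoured in Ref. [4] are thus the end points of the only range free of a peak, and the $a^{-6}$ term lies outside it. Since the proof uses only (1) and (2), the same statement holds for any pre-inflationary fluid with constant $w>-1/3$ added to a cosmological constant: the spectrum has no excess exactly when $0\le w\le1/3$. For the same reason, this spectrum can constrain the coupling but cannot by itself distinguish an interaction between universes from such a fluid.

The extension to the full curvature perturbation, with a rolling inflaton, and a fit to the data remain open.
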